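\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\LP}{\mathcal{L}}
\newcommand{\set}[1]{\{\,#1\,\}}

\title{Inversions and the Dimension Equations\\ of Multinomial Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, elementary proof of a theorem of Santocanale:
  \emph{for $n \geq 2$ and positive integers $v_{1},\ldots,v_{n}$, the
  equation $SD_{n-1}(\land)$ holds in the multinomial lattice
  $\LP(v_{1},\ldots,v_{n})$, while $SD_{n-2}(\land)$ does not}. The
  proof follows the inversions of a word through the recursion that
  defines these equations. It needs no congruences, no irreducible
  elements, and no prior knowledge that the lattice is
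  semidistributive.
\end{abstract}

\section*{Introduction}

The multinomial lattice $\LP(v)$ of Bennett and Birkhoff \cite{bb}
consists of the words in which, for $i = 1,\ldots,n$, the letter
$a_{i}$ occurs $v_{i}$ times. One goes up in the order by exchanging
two adjacent letters that stand in increasing order. Two letters give
the distributive lattices of lattice paths. The vector
$v = (1,\ldots,1)$ gives the weak order on permutations, which is a
lattice by \cite{guilbaud,yanagimoto} and is semidistributive by
\cite{duquenne,polybarbut}.

The distance from a meet semidistributive finite lattice to
distributivity is measured by a sequence of weaker and weaker
equations $SD_{k}(\land)$, see \cite[\S 4.2]{jipsen}. They have the
form $x \land y_{k} = x \land (y \vee z)$, where the terms $y_{k}$ and
their companions $z_{k}$ are defined by mutual recursion. Santocanale
\cite{preprint,order} found the place of each multinomial lattice in
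this hierarchy: \emph{if $n \geq 2$ and $v_{1},\ldots,v_{n}$ are
positive, then $SD_{n-1}(\land)$ holds in $\LP(v)$ and
$SD_{n-2}(\land)$ does not}.\footnote{Reading words backwards reverses
the order of $\LP(v)$, so the same is true of the dual equations. For
$n = 1$ the lattice has one element and satisfies $SD_{0}(\land)$,
while the second assertion has no meaning.}

The only proof we know of is the original one, which in
\cite{preprint} runs as follows. The join and meet irreducible
elements are classified and the arrow relations between them are
computed. This yields semidistributivity and a description of the join
dependency relation. Next, a failure of $SD_{k}(\land)$ is turned into
a sequence of pentagons and, by means of congruences, into a join
dependency path of length $k$, which cannot exist for $k = n-1$. For
the negative assertion, a permutohedron is embedded into $\LP(v)$ and
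the recursion is evaluated there on an explicit triple.

We replace the whole proof of the positive assertion by one induction.
Say that an inversion between the letters $a_{i}$ and $a_{j}$, $i<j$,
has width $j - i$. Then \emph{every inversion of $x \land (y \vee z)$
of width at most $k$ is an inversion of both $y_{k}$ and $z_{k}$}.
Since no width exceeds $n-1$, the equation $SD_{n-1}(\land)$ follows.
The inductive step is Lemma~\ref{lemma:key}. For the negative
assertion we keep Santocanale's triple, but we only bound the terms
from above, directly in $\LP(v)$.

Our tools come from earlier work. Width is the counterpart, for
inversions, of the width of a join irreducible element, which is shown
in \cite{preprint} to decrease along the join dependency relation.
Subdivisions of an inversion, which we use in Lemma~\ref{lemma:key},
describe the minimal join covers of the permutohedron in
\cite[\S 4]{sublattices}. The calculus of open and transitive sets of
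inversions goes back to \cite{guilbaud,yanagimoto}, carries over to
words by \cite{bb}, and is developed in greater generality in
\cite{extended,continuous}. Section~\ref{sec:background} contains the
little we need of it, with the standard proofs, so that nothing below
depends on a citation. The theorem is proved in
Section~\ref{sec:equations}, as Propositions~\ref{prop:holds}
and~\ref{prop:fails}.

\tableofcontents

\section{Notation and Background}
\label{sec:background}

\subsection{Words and inversions}

Fix $n \geq 2$ and a vector $v = (v_{1},\ldots,v_{n})$ of positive
integers. The order of $\LP(v)$ is the reflexive and transitive
closure of the rewriting rule
\[
  w\,a_{i}a_{j}\,w' \rightarrow w\,a_{j}a_{i}\,w'\,, \qquad i < j\,.
\]
Let $E$ be the set of \emph{occurrences} $a_{i,h}$, where
$1 \leq i \leq n$ and $1 \leq h \leq v_{i}$, ordered lexicographically,
and put $c(a_{i,h}) = i$. We regard a word as an arrangement of $E$, by
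reading its $h$-th letter $a_{i}$ as $a_{i,h}$. The arrangements so
obtained are those in which the occurrences of each letter appear in
increasing order.

A \emph{pair} is an element $(p,q)$ of $E^{2}$ with $p < q$, and its
\emph{width} is $c(q) - c(p)$. It is an \emph{inversion} of a word $w$
if $q$ comes before $p$ in $w$. Thus the width of an inversion lies
between $1$ and $n-1$. A set $U$ of pairs is \emph{open} if
\[
  (p,q) \in U \text{ and } p < r < q
  \quad\text{imply}\quad
  (p,r) \in U \text{ or } (r,q) \in U\,.
\]
The set $I(w)$ of inversions of $w$ is transitive. It is also open: if
$q$ comes before $p$, then $r$ comes before $p$ or after $q$.

\begin{Lemma}
  For $u,w \in \LP(v)$, we have $u \leq w$ if and only if
  $I(u) \subseteq I(w)$.
\end{Lemma}
\begin{proof}
  A rewriting step adds one inversion and removes none. Conversely,
  let $I(u) \subseteq I(w)$ and $u \neq w$. Some two occurrences are
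  adjacent in $u$ and appear in the opposite order in $w$. They form a
  pair in $I(w) \setminus I(u)$, so exchanging them in $u$ is a
  rewriting step that adds this pair. We conclude by induction on the
  size of $I(w) \setminus I(u)$.
\end{proof}

From now on we identify a word with its set of inversions. The symbols
$\cup,\cap$ denote the set operations and $\vee,\land$ the lattice
operations.

\subsection{Joins and meets}

We write $\overline{U}$ for the transitive closure of a set $U$ of
pairs. Thus $(p,q) \in \overline{U}$ if and only if there is a
subdivision $p = p_{0} < \cdots < p_{m} = q$ all of whose steps
$(p_{i},p_{i+1})$ belong to $U$.

\begin{Lemma}
  If $U$ is an open set of pairs of positive width, then
  $\overline{U}$ is a word of $\LP(v)$.
\end{Lemma}
\begin{proof}
  First, $\overline{U}$ is open. Indeed, take a subdivision as above
  and let $p < r < q$. If $r$ is one of the $p_{i}$, then
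  $(p,r) \in \overline{U}$. Otherwise $p_{i} < r < p_{i+1}$ for some
  $i$, so $U$ contains $(p_{i},r)$ or $(r,p_{i+1})$, and
  $\overline{U}$ accordingly contains $(p,r)$ or $(r,q)$.

  For each pair $(p,q)$, put $q$ before $p$ if
  $(p,q) \in \overline{U}$, and $p$ before $q$ otherwise. Of the two
  possible cycles on three elements $p < r < q$, one is excluded by
  transitivity and the other by openness. Hence we have defined an
  arrangement of $E$. It is a word, as $\overline{U}$ has no pair of
  width $0$.
\end{proof}

\begin{Corollary}
  \label{cor:lattice}
  $\LP(v)$ is a lattice, in which $u \vee w = \overline{u \cup w}$ and
  $u \land w$ contains every open subset of $u \cap w$.
\end{Corollary}
\begin{proof}
  The set $u \cup w$ is open, so its closure is the least word above
  $u$ and $w$. Being finite, with joins and a least element, $\LP(v)$
  is a lattice. If $U \subseteq u \cap w$ is open, then $\overline{U}$
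  is a word below $u$ and $w$, hence below $u \land w$.
\end{proof}

\section{The Dimension Equations}
\label{sec:equations}

Given elements $x,y,z$ of a lattice, let
\begin{align*}
  y_{0} & = y\,, & y_{k+1} & = y \vee (x \land z_{k})\,, \\
  z_{0} & = z\,, & z_{k+1} & = z \vee (x \land y_{k})\,.
\end{align*}
By simultaneous induction, both sequences are weakly increasing and
stay below $y \vee z$. The lattice satisfies $SD_{k}(\land)$ if, for
all $x,y,z$,
\begin{equation}
  \tag*{$SD_{k}(\land)$}
  x \land y_{k} = x \land (y \vee z)\,.
\end{equation}

\subsection{Meet semidistributivity at $n-1$}

For a word $t$, let $t^{[k]}$ be the set of its inversions of width at
most $k$, so that $t^{[0]} = \emptyset$ and $t^{[n-1]} = t$. The next
Lemma lets us distribute a meet over a join, one width at a time.

\begin{Lemma}
  \label{lemma:key}
  Let $t,y,z \in \LP(v)$ and $k \geq 0$. If $t \leq y \vee z$ and
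  $t^{[k]} \subseteq y \cap z$, then
  \[
    t^{[k+1]} \subseteq (t \land y) \cup (t \land z)\,.
  \]
\end{Lemma}
\begin{proof}
  We first show that $t^{[k+1]} \subseteq y \cup z$. Let
  $(p,q) \in t^{[k+1]}$. Since $t \leq y \vee z$, there is a
  subdivision $p = p_{0} < \cdots < p_{m} = q$ with steps in
  $y \cup z$. Let $(r,s)$ be the last step such that $r = p$ or
  $(p,r) \in t$. Then either $s = q$, or $(p,s) \notin t$ and so
  $(s,q) \in t$ by openness. By symmetry we may suppose that
  $(r,s) \in y$. This step has positive width, so each of $(p,r)$ and
  $(s,q)$, unless its two ends coincide, belongs to $t^{[k]}$ and hence
  to $y$. By transitivity, $(p,q) \in y$.

  Next we show that $U = t^{[k+1]} \cap y$ is open. Let $(p,q) \in U$
  and $p < r < q$. If $(p,r)$ and $(r,q)$ both have positive width,
  then both have width at most $k$. One of them lies in $t$, hence in
  $t^{[k]} \subseteq U$. If instead one of them has width $0$, then it
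  lies in neither $t$ nor $y$. By openness the other lies in both, and
  hence in $U$.

  Corollary~\ref{cor:lattice} now gives
  $t^{[k+1]} \cap y \subseteq t \land y$, and likewise
  $t^{[k+1]} \cap z \subseteq t \land z$. Together with the first
  paragraph, this proves the Lemma.
\end{proof}

\begin{Proposition}
  \label{prop:holds}
  The equation $SD_{n-1}(\land)$ holds in $\LP(v)$.
\end{Proposition}
\begin{proof}
  Let $x,y,z \in \LP(v)$ and $t = x \land (y \vee z)$. We prove by
  induction that $t^{[k]} \subseteq y_{k} \cap z_{k}$, the case $k = 0$
  being trivial. Suppose this holds for $k$. As
  $t \leq y_{k} \vee z_{k}$, Lemma~\ref{lemma:key} applies to
  $t,y_{k},z_{k}$, and since $t \leq x$ it yields
  \begin{equation}
    \label{eq:step}
    t^{[k+1]} \subseteq (x \land y_{k}) \cup (x \land z_{k})\,.
  \end{equation}
  The right-hand side is contained in $y_{k+1}$, because
  $y_{k} \leq y_{k+1}$ and $x \land z_{k} \leq y_{k+1}$. By symmetry it
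  is contained in $z_{k+1}$, which completes the induction.

  For $k = n-1$ we get $t \leq y_{n-1}$, whence
  $t \leq x \land y_{n-1} \leq x \land (y \vee z) = t$.
\end{proof}

The proof gives a little more. For $k = n-2$, inclusion
\eqref{eq:step} shows that $x \land (y \vee z)$ is the join, and even
the union, of $x \land y_{n-2}$ and $x \land z_{n-2}$. When $n = 2$
this is the distributive law in its usual form.

\subsection{Failure at $n-2$}

\begin{Proposition}
  \label{prop:fails}
  The equation $SD_{n-2}(\land)$ does not hold in $\LP(v)$.
\end{Proposition}
\begin{proof}
  Let $A_{i} = a_{i}^{v_{i}}$. For $1 \leq j < n$, let $s_{j}$ be the
  word obtained from the least element $A_{1}\cdots A_{n}$ by
  exchanging the blocks $A_{j}$ and $A_{j+1}$. Following
  \cite{preprint}, take
  \begin{align*}
    x & = A_{2}\cdots A_{n}A_{1}\,, &
    y & = \bigvee_{j \text{ even}} s_{j}\,, &
    z & = \bigvee_{j \text{ odd}} s_{j}\,.
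  \end{align*}
  The word $y \vee z$ contains all pairs of width $1$. As every
  $v_{i}$ is positive, it contains by transitivity all pairs of
  positive width. Thus $x \land (y \vee z) = x$.

  For $1 \leq i < n$, let
  \[
    b_{i} = (A_{i}\cdots A_{2}A_{1})(A_{n}A_{n-1}\cdots A_{i+1})\,.
  \]
  A pair $(p,q)$ of positive width is an inversion of $b_{i}$ unless
  $c(p) \leq i < c(q)$. Hence $s_{j} \leq b_{i}$ whenever $j \neq i$.
  Moreover $x \land b_{i} \leq b_{i+1}$ for $i \leq n-2$, since an
  inversion $(p,q)$ common to $x$ and $b_{i}$ has $c(p) = 1$ and
  therefore $c(q) \leq i$.

  Let $u_{k} = y_{k}$ for $k$ even and $u_{k} = z_{k}$ for $k$ odd.
  Then $u_{0} = y \leq b_{1}$ and inductively, for
  $1 \leq k \leq n-2$,
  \[
    u_{k}
    = \Bigl(\,\bigvee_{j \equiv k \ (\mathrm{mod}\ 2)} s_{j}\Bigr)
      \vee (x \land u_{k-1})
    \leq b_{k+1} \vee (x \land b_{k}) = b_{k+1}\,.
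  \]
  So $u_{n-2} \leq b_{n-1}$. But $x \not\leq b_{n-1}$, since $A_{n}$
  comes before $A_{1}$ in $x$ and after it in $b_{n-1}$. Therefore
  $x \land u_{n-2} \neq x = x \land (y \vee z)$. This means that
  $SD_{n-2}(\land)$ fails at $(x,y,z)$ if $n$ is even, and at $(x,z,y)$
  if $n$ is odd.
\end{proof}

\end{document}
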